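\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\var}{\mathrm{var}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\hmed}{\hat h_{\rm med}}

\begin{document}

\title{How much data does bandwidth selection need?\\
Sharp subsample sizes for every square-integrable density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hall \& Robinson (2009) and Barreiro-Ures et al.\ (2021) choose the bandwidth of a kernel density estimator by cross-validating small subsamples. Their theory concerns one selector and a fixed smooth density. We determine what any selector can achieve when it reads $m$ observations and its bandwidth is to be used with $n$. For a second order kernel on the line, the minimax ratio of mean integrated squared error to that of the best bandwidth, over all square-integrable densities, has exact order
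\[
1+(n^{9/10}/m)^{4/7}+(n/m^2)^{4/5},
\]
and it tends to one if and only if $m/n^{9/10}\to\infty$. We obtain the corresponding result for every dimension and kernel order, and show that the threshold is unchanged for unconstrained bandwidth matrices. Near each individual density the threshold is $(n/\rho_n)^{1/2}$, where $\rho_n$ is the smallest relative mean integrated squared error. Neither smoothness nor boundedness is assumed. We also give a stopping rule that chooses the subsample size, and show that averaging cross-validation curves can compensate for small subsamples whereas averaging bounded bandwidths cannot.
\end{abstract}

\section{Introduction}\label{intro}

The main argument for least squares cross-validation (Rudemo, 1982; Bowman, 1984) is that it asks almost nothing of the density. Stone (1984) proved that it is asymptotically as good as the best bandwidth whenever the density and its marginals are bounded. Related guarantees for bounded densities were given by Wegkamp (1999) and Lerasle et al.\ (2016), and by Varet et al.\ (2019) for bandwidth matrices. All these procedures process the whole sample.

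For very large samples it is natural to work with subsamples. Partitioned cross-validation (Marron, 1987; Bhattacharya \& Hart, 2016) and bagged cross-validation (Hall \& Robinson, 2009) compute bandwidths from subsamples of size $m$ and multiply them by $(m/n)^{1/5}$. Barreiro-Ures et al.\ (2021) studied the bagged selector with a finite number $N$ of subsamples, and chose $m$ by minimizing an asymptotic mean squared error. The rescaling is correct for a fixed smooth density, but it gives up the generality of Stone's theorem. For the exponential density, even the exactly optimal bandwidth for size $m$, once rescaled, inflates the risk by a factor of order $(n/m)^{3/10}$.

The current paper asks how much of the data must be read in order to keep that generality, and how much is lost by reading less. The difficulty is the one stressed by Loader (1999): a selector should notice fine structure that the full sample is able to resolve. It turns out that this is possible with a polynomially small fraction of the data.

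The main contributions are as follows.

(i) We find the exact order of the minimax inefficiency of bandwidth selection for every pair $(m,n)$, over all square-integrable densities on $\mathbb R^d$. For second order kernels, uniform asymptotic optimality is possible if and only if $m$ is of larger order than $n^{(d+8)/(2d+8)}$. The same threshold holds for diagonal and for unconstrained bandwidth matrices; see Appendix 2.

(ii) We find the threshold near each individual density, with an upper and a lower bound that hold for every square-integrable density.

(iii) We determine what additional subsamples can do. Averaging suitably defined curves is optimal once $Nm^2$ is of larger order than the square of the threshold. Averaging bounded bandwidths fails for every $N$ if $m$ is of smaller order than the threshold.

(iv) We give a rule for choosing the subsample size that needs no reference model and is valid uniformly over all square-integrable densities.

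Several ingredients are known. Wang \& Lindsay (2015) estimated the risk at a fictional sample size by a $U$-statistic. They used all the data and a smaller fictional size, and we go in the opposite direction. That the performance of a method can be assessed from fewer data than are needed to train it was shown in other problems by Kong \& Valiant (2018) and Blum \& Hu (2018). Our lower bounds use random sign perturbations, as in Ingster (1987), Bickel \& Ritov (1988) and Birg\'e \& Massart (1995). Hall \& Marron (1991) obtained lower bounds for bandwidth selection from the full sample under smoothness conditions. Medians over subsamples appear in B\"uhlmann (2003), and median tournaments in Lugosi \& Mendelson (2020).

\section{Methodology}\label{meth}

Let $X_1,X_2,\ldots$ be independent with density $f$ on $\mathbb R^d$. Write $R(g)=\|g\|^2=\int g^2$. Throughout, a density means a probability density with $R(f)<\infty$. With $K_h(x)=h^{-d}K(x/h)$, the kernel estimator and its mean integrated squared error (MISE) are
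\[
\hat f_h(x)=\frac1n\sum_{i=1}^nK_h(x-X_i),\qquad M_n(h)=E\|\hat f_h-f\|^2 .
\]
We allow $h=\infty$, with $K_\infty=0$. Define the oracle risk, its relative version and the inefficiency of a bandwidth by
\[
M_{n0}=\inf_hM_n(h),\qquad \rho_n=\frac{M_{n0}}{R(f)}\le1,\qquad e_n(h,f)=\frac{M_n(h)}{M_{n0}}\ge1 .
\]
A selector based on $m$ observations is any function $\hat h$ of $X_1,\ldots,X_m$, possibly randomized. Our object of study is
\[
\mathcal E(m,n)=\inf_{\hat h}\ \sup_f\ E_f\{e_n(\hat h,f)\},
\]
where the infimum is over all such selectors and the supremum is over all densities.

Instead of rescaling a bandwidth, we aim the criterion at a target sample size $\nu$. Put $L=2K-K*K$ and
\begin{equation}\label{cv}
CV_{m,\nu}(h)=\frac{R(K)}{\nu h^d}-\frac1{m(m-1)}\sum_{i\ne j\le m}L_h(X_i-X_j).
\end{equation}
For $\nu=m$ this is a usual form of the cross-validation criterion (Scott \& Terrell, 1987). Fix $q\in(1,2]$, let $G=\{q^j:j\in\mathbb Z\}\cup\{\infty\}$, and let $\hat h_{m,\nu}$ be the smallest minimizer of (\ref{cv}) over $G$. Under Assumption \ref{A1} below it exists almost surely, since the criterion tends to $\infty$ as $h\to0$ and to $CV_{m,\nu}(\infty)=0$ as $h\to\infty$. The quantity
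\[
\hat Q_{m,\nu}=-CV_{m,\nu}(\hat h_{m,\nu})\ge0
\]
will serve as a rough estimate of $R(f)$.

Our basic selector, $\hmed$, is the median of the five values of $\hat h_{m,n}$ computed from five disjoint subsamples of size $m$.

\section{Asymptotic results}\label{asym}

Only the kernel is subject to conditions. Let $\kappa$ be its Fourier transform.

\begin{assumption}\label{A1}
$K$ is even, bounded and integrable, $\int K=1$, and $K(x)\to0$ as $|x|\to\infty$.
\end{assumption}

\begin{assumption}\label{A2}
$\kappa(z)\ne1$ for $z\neq0$, and $1-\kappa(z)=p(z)+o(|z|^r)$ as $z\to0$. Here $r$ is a positive integer, and $p$ is continuous, homogeneous of degree $r$ and nonzero away from the origin.
\end{assumption}

The Gaussian, Epanechnikov and uniform kernels satisfy both assumptions with $r=2$. The assumptions are in force from now on. The letters $c,C,n_0$ denote positive constants depending only on $K$, unless further dependence is indicated, and their values may change. Define
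\[
\alpha=\frac{2r}{2r+d},\qquad \gamma=\frac{2\alpha}{2+\alpha},\qquad \bar m_n=n^{(1+\alpha)/2},\qquad m_n(f)=\Bigl(\frac n{\rho_n}\Bigr)^{1/2}.
\]
Lemma \ref{L1} in Appendix 1 shows that, for $n\ge n_0$ and every density,
\begin{equation}\label{range}
n^{1/2}\le m_n(f)\le C\bar m_n .
\end{equation}
If $f$ has square-integrable derivatives of order $r$, then $\rho_n\asymp n^{-\alpha}$ and $m_n(f)\asymp\bar m_n$, with constants depending on $f$.

\begin{theorem}\label{T1}
For all $n\ge n_0$ and $m\ge1$,
\[
c\,\Lambda(m,n)\le\mathcal E(m,n)\le C\,\Lambda(m,n),\qquad
\Lambda(m,n)=\max\Bigl\{1,\Bigl(\frac{\bar m_n}m\Bigr)^{\gamma},\Bigl(\frac n{m^2}\Bigr)^{\alpha}\Bigr\}.
\]
Moreover, $\mathcal E(m,n)\to1$ as $n\to\infty$ if and only if $m/\bar m_n\to\infty$.
\end{theorem}

For $d=1$ and $r=2$ there are three regimes. When $m\le n^{5/18}$ the inefficiency is of order $(n/m^2)^{4/5}$, and it is caused by narrow spikes from which no observation is drawn. When $n^{5/18}\le m\le n^{9/10}$ it is of order $(n^{9/10}/m)^{4/7}$, and it is caused by small oscillations that the subsample cannot detect. Beyond $n^{9/10}$ the loss disappears.

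The optimal order is attained by a simple rule. Write $\Lambda=\Lambda(m,n)$. We aim the criterion at the reduced size $\nu=n\Lambda^{-1/\alpha}$, and then cap the result:
\begin{equation}\label{cap}
\tilde h=\min(\hat h_{m,\nu},h_{\rm cap}),\qquad h_{\rm cap}=\Bigl(\frac{n^{\alpha-1}}{\Lambda\,\hat Q_{m,\nu}}\Bigr)^{1/d},
\end{equation}
with $h_{\rm cap}=\infty$ if $\hat Q_{m,\nu}=0$. A median over five subsamples is then taken. The cap resembles the maximal smoothing bound of Terrell (1990), but it is smaller by the factor $\Lambda^{1/d}$. Thus a small subsample calls for a definite amount of undersmoothing.

The next two theorems locate the threshold at each density.

\begin{theorem}\label{T2}
Given $\epsilon\in(0,1)$, there are $q$ and $n_0(\epsilon)$ such that, for all $n\ge n_0(\epsilon)$, all densities $f$ and all $m\ge m_n(f)$,
\[
E\{e_n(\hmed,f)\}\le1+\epsilon+C_\epsilon\{m_n(f)/m\}^{1/2}.
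\]
If the five subsamples are part of the sample of size $n$ used in $\hat f_h$, then
\[
\frac{E\|\hat f_{\hmed}-f\|^2}{M_{n0}}\le1+\epsilon+C_\epsilon\{m_n(f)/m\}^{1/2}+C_\epsilon(m/n)^{1/2}.
\]
\end{theorem}

\begin{theorem}\label{T3}
Let $f$ be any density, $n\ge n_0(f)$ and $2\le\lambda\le c\rho_n^{-\alpha/(1+\alpha)}$. For every selector $\hat h$ based on $m$ observations there is a density $g$ such that
\[
|g-f|\le C(\lambda^{1+1/\alpha}\rho_n)^{1/2}f,\qquad m_n(g)\le m_n(f),
\]
and
\[
\pr_g\{e_n(\hat h,g)>\lambda\}\ge\frac14\exp\bigl[-C\lambda^{2/\gamma}\{m/m_n(f)\}^2\bigr].
\]
\end{theorem}

Since $\rho_n\to0$ for every $f$, we may take $\lambda=2$. Consider the densities $g$ that are within relative distance $C\rho_n^{1/2}$ of $f$ and have $m_n(g)\le m_n(f)$. Together, the theorems say that asymptotic optimality uniformly over this shrinking neighbourhood is possible if and only if $m/m_n(f)\to\infty$. There is no conflict with the good behaviour of rescaled bandwidths at a fixed smooth density when $m$ is small. Theorem \ref{T3} shows that such behaviour cannot be locally uniform.

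Table \ref{tab} gives some examples, which follow from (\ref{bias}) in Appendix 1. Rough densities and higher dimensions require smaller subsamples. The reason is that the oracle risk is larger, so that only more prominent structure matters.

\begin{table}[h]
\centering
\caption{Orders of $\rho_n$ and of the critical subsample size for a second order kernel.}\label{tab}
\smallskip
\begin{tabular}{lccc}
\hline
Density & $d$ & $\rho_n$ & $m_n(f)$\\
\hline
Normal & 1 & $n^{-4/5}$ & $n^{9/10}$\\
Laplace & 1 & $n^{-3/4}$ & $n^{7/8}$\\
Uniform or exponential & 1 & $n^{-1/2}$ & $n^{3/4}$\\
Gamma with shape $3/4$ (unbounded) & 1 & $n^{-1/3}$ & $n^{2/3}$\\
Normal & 4 & $n^{-1/2}$ & $n^{3/4}$\\
Normal & 8 & $n^{-1/3}$ & $n^{2/3}$\\
\hline
\end{tabular}
\end{table}

A bagged selector may read all $n$ observations although each subsample is small, so the lower bounds above do not apply to it directly. The outcome then depends on what is averaged.

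\begin{theorem}\label{T4}
{\rm(a)} Draw $N$ subsamples of size $m\ge2$ independently, each without replacement from $X_1,\ldots,X_n$. Let $\hat h$ minimize over $G$ the average of the $N$ curves $CV_{m,n}$. Given $\epsilon\in(0,1)$, there is $q$ such that, for $n\ge n_0(\epsilon)$ and every density,
\[
\pr\{e_n(\hat h,f)>1+\epsilon\}\le\frac{C_\epsilon\,m_n(f)}{\min(n,\,mN^{1/2})}.
\]

{\rm(b)} Let $T=T_n$ be any statistic of $m$ observations with $0<T\le Dn^{-1/(2r+d)}$, where $D$ is fixed. Let $\hat h$ be the average of $T$ over any number of subsamples, each consisting of $m$ distinct observations at positions chosen independently of the data. Suppose that $m=o(\bar m_n)$ and that $f$ has square-integrable derivatives of order $r$. Then there are densities $g_n$ with $|g_n-f|\le o(1)f$ and $E_{g_n}\{e_n(\hat h,g_n)\}\to\infty$.
\end{theorem}

Part (b) covers the selector of Hall \& Robinson (2009), for finite or infinite $N$, when each subsample is searched over $h\le Dm^{-1/5}$. With $m=o(n^{9/10})$ its worst case inefficiency is unbounded near every smooth density. By part (a), averaging the curves (\ref{cv}) is uniformly optimal, in probability, as soon as $Nm^2/n^{9/5}\to\infty$.

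\section{Choosing an optimal subsample size}\label{choose}

By (\ref{range}), any $m$ of larger order than $\bar m_n$ is safe. To benefit from a smaller value of $m_n(f)$, we use the following rule. Fix a constant $\omega\ge1$, and let $N$ be the smallest odd integer exceeding $\log\log n$.

\begin{enumerate}
\item Start with $m=\lceil\omega n^{1/2}\rceil$.
\item Draw $N$ new subsamples of size $m$. A subsample votes to stop if
\[
m^2\,\frac{R(K)}{n\hat h_{m,n}^d}\ge\omega^2n\,\hat Q_{m,n}.
\]
\item If a majority votes to stop, or if $m\ge\omega\bar m_n$, set $\hat m=m$. Otherwise double $m$ and return to Step 2.
\item Compute $\hmed$ from five new subsamples of size $\hat m$.
\end{enumerate}

The rule reads at most $(2N+5)\hat m$ observations, which is always $o(n)$. Let $\bar h_n=\sup\{h\le\infty:M_n(h)\le2M_{n0}\}$.

\begin{theorem}\label{T5}
Given $\epsilon,\delta\in(0,1)$, there are $q$, $\omega$ and $n_0(\epsilon,\delta)$ such that the following holds for all $n\ge n_0(\epsilon,\delta)$ and every density. With probability at least $1-\delta$,
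\[
e_n(\hmed,f)\le1+\epsilon,\qquad \hat m\le C\omega\min\bigl[\bar m_n,\ n\{R(f)\bar h_n^d\}^{1/2}\bigr].
\]
\end{theorem}

The second term in the minimum is of order $m_n(f)$ whenever the variance term $R(K)/(n\bar h_n^d)$ is of the order of $M_{n0}$. This is so if the integrated squared bias is of the exact order of a power of $h$ as $h\to0$, as in every row of Table \ref{tab}. In these cases the rule reads the amount of data required by Theorem \ref{T3}, up to a factor of order $\log\log n$.

\section{Discussion}\label{disc}

Choosing a bandwidth is a polynomially smaller task than estimating the density, for every square-integrable density. The explanation is visible in the proofs. Fine structure changes the best bandwidth only if its energy exceeds the variance term at its own scale, and a quadratic statistic detects such energy long before the structure can be estimated. The critical size $m_n(f)$ is the geometric mean of $n$ and $1/\rho_n$.

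The results have limitations. They give orders of magnitude, and the constants have not been optimized. The saving is modest for smooth univariate densities and grows with roughness and dimension. We have counted observations, not arithmetic operations, although for the Gaussian kernel the sums in (\ref{cv}) are of the type handled by the fast Gauss transform (Greengard \& Strain, 1991). Finally, we have not shown that the factor $\log\log n$ in Section \ref{choose} is necessary. Results on adaptive testing (Spokoiny, 1996) suggest that its square root may be the correct price.

\section*{Appendix 1. Theoretical results}

This appendix proves Theorems \ref{T1}--\ref{T5}. Write $Q=R(f)$ and
\[
B(h)=\|K_h*f-f\|^2,\qquad V_\nu(h)=\frac{R(K)}{\nu h^d},\qquad A_\nu=B+V_\nu,\qquad a_\nu=\min_{h\in G}A_\nu(h).
\]
A subscript on $B$ indicates a function other than $f$. We have $M_n(h)=A_n(h)-\|K_h*f\|^2/n$, and $B(h)\to B(\infty)=Q$ as $h\to\infty$. Let $Z(h)$ be the $U$-statistic in (\ref{cv}) minus its mean, which is $Q-B(h)$. Then
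\begin{equation}\label{decomp}
CV_{m,\nu}(h)=A_\nu(h)-Q-Z(h),\qquad Z(\infty)=0 .
\end{equation}
Let $\varphi$ be the Fourier transform of $f$ and ${\rm d}\mu=(2\pi)^{-d}|\varphi(z)|^2{\rm d}z$. Assumption \ref{A2} and the Riemann--Lebesgue lemma give $|1-\kappa(z)|\asymp\min(|z|,1)^r$. Hence
\begin{equation}\label{bias}
B(h)=\int|1-\kappa(hz)|^2{\rm d}\mu(z)\asymp\int\min(h|z|,1)^{2r}{\rm d}\mu(z),
\end{equation}
and the same holds for any square-integrable function in place of $f$.

We first establish three lemmas.

\begin{lemma}\label{L1}
{\rm(a)} If $h\le h'\le\infty$, then $B(h)\le CB(h')$ and $B(h')\le C(h'/h)^{2r}B(h)$. In particular, $B\le CQ$.

{\rm(b)} $B(h)\ge cQ\min\{(Qh^d)^{2r/d},1\}$ and $A_n(h)\ge cQn^{-\alpha}$. Also $(1-Cn^{\alpha-1})A_n\le M_n\le A_n$.

{\rm(c)} As $q\to1$ and $n\to\infty$, $a_n/M_{n0}\to1$ uniformly in $f$. For $n\ge n_0$ and $\nu\le n$, $a_\nu\le C(n/\nu)^\alpha M_{n0}$.
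\end{lemma}

\begin{proof}
Part (a) follows from (\ref{bias}).

For (b) we use the argument of Nash (1958). The measure $\mu$ has mass $Q$ and density at most one, so at least half its mass lies outside a ball of radius $cQ^{1/d}$. This gives the first claim. With $v=Qh^d$, it follows that
\[
A_n(h)/Q\ge c\{\min(v^{2r/d},1)+(nv)^{-1}\}\ge cn^{-\alpha}.
\]
The last claim holds because $\|K_h*f\|^2/n\le CQ/n$. From now on $n_0$ is large enough that $M_n\ge A_n/2$.

For (c), the ratio $|1-\kappa(yz)|/|1-\kappa(z)|$ tends to one as $y\to1$, uniformly in $z\ne0$. This follows from Assumption \ref{A2} for small $z$, from $\kappa(z)\to0$ for large $z$, and from uniform continuity in between. So rounding $h$ to the grid changes $A_n(h)$ by a factor that tends to one with $q$, and the first claim follows from (b). Finally, for $h'=(n/\nu)^{1/(2r+d)}h$, part (a) gives $A_\nu(h')\le C(n/\nu)^\alpha A_n(h)$.
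\end{proof}

\begin{lemma}\label{L2}
For $h,h'\in(0,\infty]$ and $\sigma=Q^{1/2}(\|K_h\|+\|K_{h'}\|)/m$,
\[
\var\{Z(h)-Z(h')\}\le C[\sigma\{B(h)+B(h')\}+\sigma^2].
\]
\end{lemma}

\begin{proof}
Put $W=L_h-L_{h'}$. The variance formula for $U$-statistics bounds the left-hand side by
\[
\frac4m\int(W*f)^2f+\frac2{m(m-1)}E\{W(X_1-X_2)^2\}.
\]
Let $J=K_h-K_{h'}$, so that $W=2J-J*(K_h+K_{h'})$ and $\|W\|\le C\|J\|$. The density of $X_1-X_2$ is bounded by $Q$, so the second term is at most $CQ\|J\|^2/m^2\le C\sigma^2$.

Next, $W*f=J*u$, where $u=2f-K_h*f-K_{h'}*f$ satisfies $\|u\|^2\le2\{B(h)+B(h')\}$. Therefore
\[
\int(W*f)^2f\le\|J*u\|_\infty\,\|J*u\|\,\|f\|\le C\,\|J\|\,\|u\|^2\,Q^{1/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{L3}
Let $\nu,t>0$ and $0<\eta\le1/2$. Outside an event of probability at most $C_q\eta^{-2}(Q\nu/t)^{1/2}/m$,
\begin{equation}\label{unif}
|Z(h)-Z(h')|\le\eta\{t+A_\nu(h)+A_\nu(h')\}\qquad(h,h'\in G).
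\end{equation}
When (\ref{unif}) holds,
\begin{gather}
A_\nu(\hat h_{m,\nu})\le(1+4\eta)a_\nu+2\eta t,\label{oracle}\\
Q-(1+\eta)a_\nu-\eta(t+Q)\le\hat Q_{m,\nu}\le Q+\eta(t+Q).\label{Qhat}
\end{gather}
\end{lemma}

\begin{proof}
We may assume that $s=(Q\nu/t)^{1/2}/m\le1$. Put $h_j=q^j$, $V_j=V_\nu(h_j)$, $\sigma_j=Q^{1/2}\|K_{h_j}\|/m$ and $w_j=\min(V_j/t,t/V_j)^{1/2}$. Then
\[
\sigma_j=s(tV_j)^{1/2}\le sw_j(t+V_j),\qquad\sum_jw_j\le C_q .
\]
Define
\[
\xi_j=\frac{|Z(h_j)-Z(h_{j+1})|}{\{\sigma_jB(h_{j+1})+\sigma_j^2\}^{1/2}},\qquad\zeta_j=\sum_{i\ge j}q^{-(i-j)d/4}\xi_i .
\]
Lemmas \ref{L1}(a) and \ref{L2} give $E(\xi_j^2)\le C$, and Minkowski's inequality then gives $E(\zeta_j^2)\le C_q$.

For $j<k$, we add the increments between $h_j$ and $h_k$. Using $\sigma_i=q^{-(i-j)d/2}\sigma_j$ and $B(h_{i+1})\le CB(h_k)$, we obtain
\[
|Z(h_j)-Z(h_k)|\le C\zeta_j\sigma_j^{1/2}\{B(h_k)+\sigma_j\}^{1/2}\le C(sw_j\zeta_j^2)^{1/2}\{t+V_j+B(h_k)\}.
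\]
Letting $k\to\infty$ covers $h'=\infty$. Thus (\ref{unif}) holds when $s\sum_jw_j\zeta_j^2\le c\eta^2$, and Markov's inequality gives the stated probability.

By (\ref{decomp}) and (\ref{unif}), $(1-\eta)A_\nu(\hat h_{m,\nu})\le(1+\eta)a_\nu+\eta t$, which implies (\ref{oracle}). Finally, $\hat Q_{m,\nu}=\max_G\{Q-A_\nu(h)+Z(h)\}$, and (\ref{unif}) with $h'=\infty$ yields (\ref{Qhat}).
\end{proof}

We shall also use the following fact about medians. If three out of five bandwidths satisfy $A_n\le t$, then the median of the five lies between two of these three. By Lemma \ref{L1}(a) and the monotonicity of $V_n$, it satisfies $A_n\le Ct$. Hence, if five independent bandwidths each satisfy $A_n>t$ with probability at most $\pi$,
\begin{equation}\label{median}
\pr\{A_n({\rm median})>Ct\}\le10\pi^3 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
Choose $q$ and $n_0(\epsilon)$ so that $a_n\le(1+\epsilon)M_{n0}$, and put $s=m_n(f)/m\le1$. Apply Lemma \ref{L3} to each subsample with $\nu=n$ and $t=a_n\ge M_{n0}$. Since the median is one of the five bandwidths,
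\[
\pr\{A_n(\hmed)>(1+x)a_n\}\le C_qs/\min(x,1)^2\qquad(x>0).
\]
Applying the lemma with $t=xa_n$ and $\eta=1/2$, and then (\ref{median}), gives
\begin{equation}\label{tail}
\pr\{A_n(\hmed)>Cxa_n\}\le C_qs^3x^{-3/2}\qquad(x\ge1).
\end{equation}
Integrating these bounds, $E\{A_n(\hmed)\}\le(1+C_qs^{1/2})a_n$. This proves the first claim.

For the second, let $S_h$ be the sum of $K_h(\cdot-X_i)-K_h*f$ over the $5m$ observations used by the selector. Conditioning on these observations and using the triangle inequality,
\[
\bigl(E\|\hat f_{\hmed}-f\|^2\bigr)^{1/2}\le\bigl[E\{A_n(\hmed)\}\bigr]^{1/2}+n^{-1}\bigl(E\|S_{\hmed}\|^2\bigr)^{1/2}.
\]
The variable $\|S_h\|$ has mean at most $(5m)^{1/2}\|K_h\|$, and changing one observation changes it by at most $2\|K_h\|$. The bounded differences inequality therefore gives $E\|S_h\|^8\le Cm^4\|K_h\|^8$. By H\"older's inequality and (\ref{tail}),
\[
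\frac{E\|S_{\hmed}\|^2}{n^2}\le\frac{Cm}n\sum_{h\in G}V_n(h)\,\pr(\hmed=h)^{3/4}
\le\frac{C_qm}n\sum_{h\in G}V_n(h)\min\Bigl[1,\Bigl\{\frac{a_n}{V_n(h)}\Bigr\}^{9/8}\Bigr].
\]
The last sum is at most $C_qa_n$, and the second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $C_0\ge1$ and $C_1\ge1$ be large constants, fixed below in that order. Define $\tau$, $\beta$, $h_\lambda$ and $b$ by
\[
\tau=C_1\lambda^{1/\alpha},\qquad\beta^2=\tau\lambda\rho_n,\qquad V_n(h_\lambda)=2\lambda M_{n0},\qquad b=h_\lambda/C_0 .
\]
The constant $c$ in the theorem is chosen so that $\beta\le1/3$. By Lemma \ref{L1}(b), $b\to0$ as $n\to\infty$, uniformly in $\lambda$. Some bandwidth has $A_n<4M_{n0}$, and it must exceed $h_\lambda$. Therefore
\begin{equation}\label{null}
B(h)\le CM_{n0}\quad(h\le h_\lambda),\qquad e_n(h,f)>\lambda\quad(h<h_\lambda).
\end{equation}

\emph{Step 1: the perturbations.} Fix a nonzero smooth function $\chi$ with values in $[0,1]$ and compact support in $(0,1)^d$. For $k\in\mathbb Z^d$, let
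\[
\psi_k(x)=\chi(x/b-k)\cos(x_1/b+\vartheta_k).
\]
The phase $\vartheta_k$ is chosen so that $\int f\psi_k=0$. This is possible because the integral is continuous in $\vartheta_k$ and changes sign when $\pi$ is added. For signs $\theta_k=\pm1$, put $\psi=\sum_k\theta_k\psi_k$ and $g=g_\theta=f(1+\beta\psi)$. Then $g$ is a density, $|g-f|\le\beta f$ and $R(g)\le2Q$.

\emph{Step 2: large bandwidths are poor for $g$.} Let $P$ be the orthogonal projection that averages a function over each cube $b(k+[0,1)^d)$. Jensen's inequality on each cube gives
\begin{equation}\label{transl}
\|v-Pv\|\le2^{d/2}\sup_{y\in[-b,b]^d}\|v(\cdot+y)-v\| .
\end{equation}
Hence $\|f-Pf\|\to0$ as $b\to0$. Since $\inf_\vartheta\int\chi(x)^2\cos^2(x_1+\vartheta)\,{\rm d}x>0$, we have $\|(Pf)\psi\|\ge c\|Pf\|$. Thus $\|f\psi\|^2\ge cQ$ for $n\ge n_0(f)$.

By construction $P(f\psi)=0$. For $\|v\|=1$ and $h=h_\lambda$, (\ref{transl}) and Young's inequality give
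\[
\langle K_h*(f\psi),v\rangle=\langle f\psi,(I-P)(K_h*v)\rangle\le2^{d/2}\|f\psi\|\sup_{y\in[-1/C_0,1/C_0]^d}\int|K(x+y)-K(x)|\,{\rm d}x .
\]
Fix $C_0$ so that the right-hand side is at most $\|f\psi\|/2$. Then
\[
B_g(h_\lambda)^{1/2}\ge\beta\|f\psi\|/2-B(h_\lambda)^{1/2}.
\]
As $\beta^2Q=\tau\lambda M_{n0}$, it follows from (\ref{null}) and Lemma \ref{L1}(a) that, for $C_1$ large,
\begin{equation}\label{large}
B_g(h)\ge c\tau\lambda M_{n0}\ge\lambda M_{n0}\qquad(h\ge h_\lambda).
\end{equation}
Here and below, $M_{n0}$ refers to $f$. For $h<h_\lambda$, the MISE at $g$ exceeds $V_n(h)/2>\lambda M_{n0}$. So the oracle risk of $g$ is at least $2M_{n0}$, and $m_n(g)\le m_n(f)$.

\emph{Step 3: a smaller bandwidth is good for $g$.} Let $h\le b$, and write $f=f_1+f_2$, where $f_1$ contains the frequencies $|z|\le1/h$. Let $|v|_r$ be the $L_2$ norm of the derivatives of order $r$ of $v$. By (\ref{bias}),
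\[
\|f_2\|^2+h^{2r}|f_1|_r^2\le CB(h).
\]
The derivatives of $\psi$ of order $j\le r$ are bounded by $Cb^{-j}$. Leibniz's rule and the inequality $|z|^jb^{j-r}\le|z|^r+b^{-r}$ give $|f_1\psi|_r\le C(|f_1|_r+b^{-r}Q^{1/2})$. Using (\ref{bias}) again,
\[
B_{f\psi}(h)\le C\bigl(\|f_2\psi\|^2+h^{2r}|f_1\psi|_r^2\bigr)\le C\{B(h)+(h/b)^{2r}Q\}.
\]
At $h=b\tau^{-1/(2r+d)}$, the MISE at $g$ is therefore at most
\begin{equation}\label{small}
CM_{n0}\{1+\tau\lambda(h/b)^{2r}+\lambda(b/h)^d\}\le C\tau^{1-\alpha}\lambda M_{n0}.
\end{equation}
By (\ref{large}) and (\ref{small}), for $C_1$ large and every $\theta$,
\begin{equation}\label{alt}
e_n(h,g_\theta)\ge c\tau^\alpha>\lambda\qquad(h\ge h_\lambda).
\end{equation}

\emph{Step 4: the perturbations are hard to detect.} Let the $\theta_k$ be independent fair signs, and let $\pr_{\rm mix}$ be the resulting law of the data. Let $\ell$ be the likelihood ratio of $m$ observations under $\pr_{\rm mix}$ with respect to $\pr_f$. Put $p_k=\int f\psi_k^2$. The Cauchy--Schwarz inequality on each cube gives $\sum_kp_k^2\le b^dQ$. With $\theta'$ an independent copy of $\theta$,
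\[
E_f(\ell^2)=E\Bigl(1+\beta^2\sum_k\theta_k\theta_k'p_k\Bigr)^m\le\prod_k\cosh(m\beta^2p_k)\le\exp(m^2\beta^4b^dQ/2).
\]
Substituting $\beta^4=C_1^2\lambda^{2+2/\alpha}\rho_n^2$ and $b^dQ=C/(\lambda n\rho_n)$, and noting that $1+2/\alpha=2/\gamma$, we obtain
\begin{equation}\label{chi}
E_f(\ell^2)\le\exp\bigl[C\lambda^{2/\gamma}\{m/m_n(f)\}^2\bigr].
\end{equation}
If $\pr_f(\hat h<h_\lambda)\ge1/\{4E_f(\ell^2)\}$, take $g=f$ and use (\ref{null}). Otherwise, the Cauchy--Schwarz inequality gives $\pr_{\rm mix}(\hat h<h_\lambda)<1/2$. Then $\pr_{g_\theta}(\hat h\ge h_\lambda)>1/2$ for some $\theta$, and (\ref{alt}) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Upper bound.} For $m<10$, the choice $h=\infty$ has inefficiency $1/\rho_n\le Cn^\alpha\le C\Lambda(m,n)$. Otherwise we split the data into five subsamples, which changes $\Lambda$ only by a bounded factor. By (\ref{median}), it is then enough to show that (\ref{cap}), computed with $q=2$ from $m\ge2$ observations, satisfies
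\begin{equation}\label{goal}
\pr\{A_n(\tilde h)>Cx\Lambda M_{n0}\}\le Cx^{-1/2}\qquad(x\ge1).
\end{equation}
Write $\hat h=\hat h_{m,\nu}$ and $\hat Q=\hat Q_{m,\nu}$. The definitions of $\Lambda$ and $\nu$, together with Lemma \ref{L1}, give
\begin{equation}\label{facts}
\nu\le\min(n,m^2),\qquad\nu^2/m^2\le\Lambda n^{1-\alpha},\qquad a_\nu\le C\Lambda M_{n0},\qquad Qn^{-\alpha}\le CM_{n0}.
\end{equation}
Apply Lemma \ref{L3} with $\eta=1/2$ and $t=xQ\nu/m^2\le xQ$. Outside an event of probability $Cx^{-1/2}$, we have $A_\nu(\hat h)\le3a_\nu+t$ and $\hat Q\le2xQ$.

Consider first the variance term. By (\ref{facts}),
\[
V_n(\tilde h)\le\frac\nu nV_\nu(\hat h)+V_n(h_{\rm cap})\le3a_\nu+\frac{xQ\nu^2}{nm^2}+Cx\Lambda Qn^{-\alpha}\le Cx\Lambda M_{n0}.
\]

It remains to show that $B(\tilde h)\le Cxa_\nu$. This is clear if $xa_\nu\ge Q/4$, so suppose the contrary. Let $h^\circ\in G$ attain $a_\nu$. Then $\hat Q\ge3Q/4+Z(h^\circ)$. In Lemma \ref{L2}, applied to $h^\circ$ and $\infty$, we have
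\[
\sigma/Q\le(\nu a_\nu/Q)^{1/2}/m\le x^{-1/2}.
\]
By Chebyshev's inequality, $\hat Q\ge Q/2$ outside a further event of probability $Cx^{-1/2}$. There are now two cases.

If $h^\circ\ge h_{\rm cap}$, then $\tilde h\le h^\circ$, and so $B(\tilde h)\le Ca_\nu$.

If $h^\circ<h_{\rm cap}$, then (\ref{facts}) gives
\[
a_\nu\ge V_\nu(h_{\rm cap})=R(K)\Lambda\hat Qn^{1-\alpha}/\nu\ge cQ\nu/m^2=ct/x .
\]
Hence $B(\tilde h)\le CB(\hat h)\le C(3a_\nu+t)\le Cxa_\nu$. This proves (\ref{goal}).

\emph{Lower bound.} Let $f$ be the standard normal density. We first show that $\mathcal E(m,n)\ge c(n/m^2)^\alpha$ for all $m$. Given a selector, choose $h_1>0$ with $\pr_f(\hat h\ge h_1)\ge3/4$. Put $p=1/(4m)$ and
\[
g(x)=(1-p)f(x)+pb^{-d}f(x/b).
\]
The laws of $m$ observations from $f$ and from $g$ are within total variation distance $mp=1/4$. So $\pr_g(\hat h\ge h_1)\ge1/2$.

Let $b\to0$ with $m$ and $n$ fixed. For $h\ge h_1$ we have $\|K_h*g\|\le\|K_{h_1}\|$, and therefore $B_g(h)\ge cp^2b^{-d}$ for small $b$. On the other hand, the MISE at $g$ of the bandwidth $h=yb$ is at most
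\[
C+Cb^{-d}\{p^2y^{2r}+(ny^d)^{-1}\}.
\]
For $y=(np^2)^{-1/(2r+d)}$ and small $b$, this is at most $Cp^2b^{-d}(np^2)^{-\alpha}$. Thus $E_g\{e_n(\hat h,g)\}\ge c(np^2)^\alpha$, as required.

Next, $(\bar m_n/m)^\gamma$ exceeds $(n/m^2)^\alpha$ only when $m^2>n^{1/(1+\alpha)}$. In that range
\[
(\bar m_n/m)^\gamma\le n^{\alpha^2/(1+\alpha)}\asymp\rho_n^{-\alpha/(1+\alpha)}.
\]
Put $\lambda=c'(\bar m_n/m)^\gamma$, with $c'$ a small constant. If $\lambda\ge2$, Theorem \ref{T3} applies and gives $\mathcal E(m,n)\ge c\lambda$. If $\lambda<2$, the same bound follows from $\mathcal E(m,n)\ge1$.

\emph{The threshold.} If $m/\bar m_n\to\infty$, then Theorem \ref{T2} and (\ref{range}) give $\limsup\mathcal E(m,n)\le1+\epsilon$ for every $\epsilon$. If $m\le D\bar m_n$ along a subsequence, then Theorem \ref{T3} with $\lambda=2$ gives $\mathcal E(m,n)\ge1+\exp(-CD^2)/4$ along that subsequence.
\end{proof}

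\begin{proof}[Proof of Theorem \ref{T4}]
(a) The averaged criterion has the same mean as $CV_{m,n}$. Given the data, it is an average of $N$ independent terms whose mean is $CV_{n,n}$. The variance of any of its increments is therefore at most the variance for $CV_{n,n}$ plus $1/N$ times the variance for $CV_{m,n}$. Hence Lemma \ref{L2} holds for it with $m$ replaced by $\min(n,mN^{1/2})$. The proof of Lemma \ref{L3} used nothing else about the distribution of $Z$. Apply that lemma with $t=M_{n0}$ and $\eta=\epsilon/20$, choosing $q$ and $n_0(\epsilon)$ so that $a_n\le(1+\epsilon/4)M_{n0}$.

(b) Let $h_n=n^{-1/(2r+d)}$. In the proof of Theorem \ref{T3}, let $\lambda\to\infty$ so slowly that $\beta\to0$ and, by (\ref{chi}), $E_f|\ell-1|=o(y)$, where $y=\lambda^{-1/(2d)}$. Note that $h_\lambda\asymp y^2h_n$, and that $E(\hat h)=E(T)$ under every density.

If $E_f(T)\le yh_n$, then $\hat h\le2yh_n$ with probability at least $1/2$ under $f$. On this event the variance term gives $e_n(\hat h,f)\ge c_f\lambda^{1/2}$, and we take $g_n=f$.

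Otherwise, for large $n$,
\[
E_{\rm mix}(\hat h)=E_f(\ell T)\ge yh_n-Dh_nE_f|\ell-1|\ge yh_n/2 .
\]
Since $\hat h\le Dh_n$, some $\theta$ satisfies $\pr_{g_\theta}(\hat h\ge yh_n/4)\ge y/(4D)$. For large $n$ we have $yh_n/4\ge h_\lambda$. So (\ref{alt}) shows that the expected inefficiency at $g_\theta$ is at least $\lambda y/(4D)\ge\lambda^{1/2}/(4D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Take $q$ and $n_0(\epsilon,\delta)$ so that $a_n\le1.1M_{n0}$ and Theorem \ref{T2} holds with $\epsilon\delta/3$ in place of $\epsilon$. We use Lemma \ref{L3} with $\nu=n$ and $\eta=1/16$, and drop the subscripts on $\hat h$ and $\hat Q$.

Consider a stage with $m\le\omega m_n(f)/4$, and put $t=\omega^2nQ/m^2$. Then $16M_{n0}\le t\le Q$. Outside an event of probability $C_q/\omega$, (\ref{oracle}) and (\ref{Qhat}) give $V_n(\hat h)<t/2$ and $\hat Q>Q/2$. Then $m^2V_n(\hat h)<\omega^2n\hat Q$, so the subsample does not vote to stop.

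Next, suppose that $\bar h_n<\infty$. Since $V_n(\bar h_n)\le4M_{n0}$, we have
\[
n(Q\bar h_n^d)^{1/2}\ge cm_n(f)\ge cn^{1/2}.
\]
Consider a stage with $m\ge C_2\omega n(Q\bar h_n^d)^{1/2}$, where $C_2$ is a large constant, and put $t=M_{n0}$. Outside an event of probability $C_q/\omega$, (\ref{oracle}) gives $A_n(\hat h)\le2M_{n0}$, so that $\hat h\le\bar h_n$, and (\ref{Qhat}) gives $\hat Q\le2Q$. Then
\[
m^2V_n(\hat h)\ge C_2^2R(K)\omega^2nQ\ge\omega^2n\hat Q,
\]
so the subsample votes to stop.

At a stage of either kind, the majority errs with probability at most $(4C_q/\omega)^{N/2}$. For large $\omega$ this is at most $(\log n)^{-2}$. There are at most $C\log n$ stages. So, with probability at least $1-C/\log n$, the stated upper bound on $\hat m$ holds and, by (\ref{range}), $\hat m\ge c\omega m_n(f)$.

Step 4 uses new observations. Given such a value of $\hat m$, Theorem \ref{T2} and Markov's inequality, applied to $e_n-1\ge0$, show that $e_n(\hmed,f)>1+\epsilon$ with probability at most $\delta/3+C_{\epsilon,\delta}\,\omega^{-1/2}$. Taking $\omega$ and then $n$ large completes the proof.
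\end{proof}

\section*{Appendix 2. Bandwidth matrices}

This appendix shows that selecting a matrix requires no larger order of subsample than selecting a scalar. Let $K$ be spherically symmetric. For a positive definite matrix $H$, put $K_H(x)=|H|^{-1/2}K(H^{-1/2}x)$, and extend all earlier notation in the obvious way.

Let $\mathcal H_n$ be any set of positive definite matrices with eigenvalues in $[n^{-3},n^3]$ that contains all multiples of the identity in this range. Diagonal and unconstrained matrices are the main examples. For unconstrained matrices and any fixed density, the restriction on the eigenvalues does not change the oracle risk when $n$ is large; see the remark after (\ref{diam}).

Define the distance
\[
{\rm dist}(H,H')=\min\{s\ge0:e^{-s}H\preceq H'\preceq e^sH\},
\]
and let $\mathcal G$ be a maximal $\delta$-separated subset of $\mathcal H_n$. Put $k=3d(d+1)/\alpha$, and fix an odd integer $N\ge4k+8$. Let $\Delta(H,H')$ be the median of $CV_{m,n}(H)-CV_{m,n}(H')$ over $N$ disjoint subsamples of size $m$. The selector $\hat H$ minimizes $\max_{H'\in\mathcal G}\Delta(H,H')$ over $H\in\mathcal G$.

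\begin{theorem}\label{T6}
Given $\epsilon\in(0,1)$, there is $\delta>0$ such that, for $n\ge n_0(\epsilon)$, $m\ge C_\epsilon\bar m_n$ and every density,
\[
E\{M_n(\hat H)\}\le(1+\epsilon)\inf_{H\in\mathcal H_n}M_n(H).
\]
Conversely, for selectors with values in $\mathcal H_n$ based on $O(\bar m_n)$ observations, the supremum over $f$ of $E\{M_n(\hat H)\}/\inf_{\mathcal H_n}M_n$ stays bounded away from one.
\end{theorem}

\begin{proof}
We now have $B(H)\asymp\int\min(z^{\rm T}Hz,1)^r{\rm d}\mu(z)$. Hence
\[
B(H)\le CB(H')\quad(H\preceq H'),\qquad B(H+H')\le C\{B(H)+B(H')\}.
\]
A volume-preserving linear change of variables shows that Lemma \ref{L1}(b) holds with $|H|^{1/2}$ in place of $h^d$. The proof of Lemma \ref{L2} is unchanged. As in Lemma \ref{L1}(c), the ratio of $a=\min_{\mathcal G}A_n$ to $\inf_{\mathcal H_n}M_n$ tends to one uniformly as $\delta\to0$ and $n\to\infty$. Put $t_0=Qn^{-\alpha}$, so that $a\ge ct_0$.

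\emph{Step 1: good matrices are close to each other.} Suppose that $A_n(H)$ and $A_n(H')$ are at most $t\le c_0Q$, where $c_0$ is a small constant. Then $B(H+H')\le Ct$, and Lemma \ref{L1}(b) gives
\[
|H+H'|^{1/2}\le CQ^{-1}(t/Q)^{d/(2r)}.
\]
The variance term gives $|H|^{-1/2}\le Cnt$. Every eigenvalue of $H^{-1}H'$ is at most $|H+H'|/|H|$. Using the same bound with $H$ and $H'$ exchanged, we obtain
\begin{equation}\label{diam}
\exp\{{\rm dist}(H,H')\}\le C(t/t_0)^{2/\alpha}.
\end{equation}
For fixed $f$, take $t=c_0Q$ and a fixed matrix $H'$ with $B(H')\le c_0Q/2$. Then (\ref{diam}) shows that, for large $n$, every nearly optimal $H$ has its eigenvalues in $[n^{-3},n^3]$.

A ball of radius $s$ contains at most $C_\delta e^{d(d+1)s}$ points that are $\delta$-separated. Indeed, the distance is invariant under congruence, so we may centre the ball at the identity. The points then have operator norm at most $e^s$, and are $c\delta e^{-s}$ apart in that norm. Using (\ref{diam}) when $t\le c_0Q$, and the range of the eigenvalues when $t>c_0Q$, we find
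\begin{equation}\label{count}
\#\{H\in\mathcal G:A_n(H)\le t\}\le C_\delta(t/t_0)^k\qquad(t\ge a).
\end{equation}

\emph{Step 2: the comparisons are accurate.} Let $H^\circ\in\mathcal G$ attain $a$. Fix $t\ge a$ and $\eta\le1/2$, and write $u(H)=\max\{A_n(H),t\}$. In Lemma \ref{L2} for the pair $H,H^\circ$,
\[
\sigma/u(H)\le2(\bar m_n/m)\{t_0/u(H)\}^{1/2}.
\]
For $m\ge\bar m_n$, Chebyshev's inequality and the binomial bound for a median give
\[
\pr\bigl[|\Delta(H,H^\circ)-A_n(H)+a|>\eta u(H)\bigr]\le C_\eta(\bar m_n/m)\{t_0/u(H)\}^{N/4}.
\]
Sum over the dyadic ranges of $u(H)$, using (\ref{count}) and $N/4\ge k+2$. Outside an event of probability $C_{\delta,\eta}(\bar m_n/m)(a/t)^2$, we then have
\[
|\Delta(H,H^\circ)-A_n(H)+a|\le\eta u(H)\qquad(H\in\mathcal G).
\]
When this holds, $\Delta(H^\circ,H)\le a-A_n(H)+\eta u(H)\le\eta t$ for every $H$. The definition of $\hat H$ then gives $\Delta(\hat H,H^\circ)\le\eta t$, and so $A_n(\hat H)\le(1+4\eta)t$. Integrating over $t\ge a$,
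\[
E\{A_n(\hat H)\}\le(1+4\eta)(1+C_{\delta,\eta}\bar m_n/m)\,a .
\]
Taking $\delta$ and $\eta$ small proves the first claim.

\emph{Step 3: the converse.} Let $f$ be the standard normal density and $h_n=n^{-1/(2r+d)}$. By (\ref{diam}) with $H'=h_n^2I$, every $H$ with inefficiency at most two satisfies $H\succeq ch_n^2I$. Use the construction in the proof of Theorem \ref{T3} with a large constant $\lambda$, so that $h_\lambda^2\le ch_n^2$.

If $H\succeq h_\lambda^2I$ fails, the inefficiency at $f$ exceeds two. If it holds, then $B_g(H)\ge cB_g(h_\lambda)$ for $g=g_\theta$. The scalar bandwidth in (\ref{small}) is of order $h_n$, so it corresponds to a matrix in $\mathcal H_n$. By (\ref{large}) and (\ref{small}), the inefficiency at $g_\theta$ is then at least $c\tau^\alpha>2$. With $O(\bar m_n)$ observations the right-hand side of (\ref{chi}) is bounded. The argument following (\ref{chi}), applied to the event $\hat H\succeq h_\lambda^2I$, completes the proof.
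\end{proof}

\section*{References}
{\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Barreiro-Ures, D., Cao, R., Francisco-Fern\'andez, M. \& Hart, J. D. (2021). Bagging cross-validated bandwidths with application to big data. \emph{Biometrika} 108, 981--988. arXiv:2401.17987.

Bhattacharya, A. \& Hart, J. D. (2016). Partitioned cross-validation for divide-and-conquer density estimation. arXiv:1609.00065.

Bickel, P. J. \& Ritov, Y. (1988). Estimating integrated squared density derivatives: sharp best order of convergence estimates. \emph{Sankhy\=a} A 50, 381--393.

Birg\'e, L. \& Massart, P. (1995). Estimation of integral functionals of a density. \emph{Ann. Statist.} 23, 11--29.

Blum, A. \& Hu, L. (2018). Active tolerant testing. \emph{Proc. 31st Conf. Learning Theory}. arXiv:1711.00388.

Bowman, A. W. (1984). An alternative method of cross-validation for the smoothing of density estimates. \emph{Biometrika} 71, 353--360.

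B\"uhlmann, P. (2003). Bagging, subagging and bragging for improving some prediction algorithms. In \emph{Recent Advances and Trends in Nonparametric Statistics}. Elsevier.

Greengard, L. \& Strain, J. (1991). The fast Gauss transform. \emph{SIAM J. Sci. Statist. Comput.} 12, 79--94.

Hall, P. \& Marron, J. S. (1991). Lower bounds for bandwidth selection in density estimation. \emph{Probab. Theory Related Fields} 90, 149--173.

Hall, P. \& Robinson, A. P. (2009). Reducing variability of crossvalidation for smoothing-parameter choice. \emph{Biometrika} 96, 175--186.

Ingster, Yu. I. (1987). Minimax testing of nonparametric hypotheses on a distribution density in the $L_p$ metrics. \emph{Theory Probab. Appl.} 31, 333--337.

Kong, W. \& Valiant, G. (2018). Estimating learnability in the sublinear data regime. \emph{Adv. Neural Inf. Process. Syst.} 31. arXiv:1805.01626.

Lerasle, M., Magalh\~aes, N. \& Reynaud-Bouret, P. (2016). Optimal kernel selection for density estimation. In \emph{High Dimensional Probability VII}. arXiv:1511.02112.

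Loader, C. R. (1999). Bandwidth selection: classical or plug-in? \emph{Ann. Statist.} 27, 415--438.

Lugosi, G. \& Mendelson, S. (2020). Risk minimization by median-of-means tournaments. \emph{J. Eur. Math. Soc.} 22, 925--965.

Marron, J. S. (1987). Partitioned cross-validation. \emph{Econometric Rev.} 6, 271--283.

Nash, J. (1958). Continuity of solutions of parabolic and elliptic equations. \emph{Amer. J. Math.} 80, 931--954.

Rudemo, M. (1982). Empirical choice of histograms and kernel density estimators. \emph{Scand. J. Statist.} 9, 65--78.

Scott, D. W. \& Terrell, G. R. (1987). Biased and unbiased cross-validation in density estimation. \emph{J. Amer. Statist. Assoc.} 82, 1131--1146.

Spokoiny, V. G. (1996). Adaptive hypothesis testing using wavelets. \emph{Ann. Statist.} 24, 2477--2498.

Stone, C. J. (1984). An asymptotically optimal window selection rule for kernel density estimates. \emph{Ann. Statist.} 12, 1285--1297.

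Terrell, G. R. (1990). The maximal smoothing principle in density estimation. \emph{J. Amer. Statist. Assoc.} 85, 470--477.

Varet, S., Lacour, C., Massart, P. \& Rivoirard, V. (2019). Numerical performance of penalized comparison to overfitting for multivariate kernel density estimation. arXiv:1902.01075.

Wang, Q. \& Lindsay, B. G. (2015). Improving cross-validated bandwidth selection using subsampling-extrapolation techniques. \emph{Comput. Statist. Data Anal.} 89, 51--71.

Wegkamp, M. H. (1999). Quasi-universal bandwidth selection for kernel density estimators. \emph{Canad. J. Statist.} 27, 409--420.
}

\end{document}
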